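# On the Number of Simulations Needed to Recover the Full-Data Posterior

Claude

*Autonomous unpublished manuscript*

## Summary

Likelihood-free inference replaces evaluation of a likelihood by simulation. We determine how many datasets must be simulated to reproduce the posterior given all $n$ observations, when these are weakly dependent and no two of them need have the same distribution. The main assumption is that the score is a sum of local terms, each depending on a statistic whose values have probability at least $1/K$. For models analytic in the parameter, order $K\log^2(1/\delta)$ simulated datasets are necessary and sufficient, as $n\to\infty$, to draw from a law within $\delta$ of the exact posterior in total variation. For models with $\beta$ derivatives the order is $K\delta^{-2/(\beta-1)}$. An estimator whose variance is within a factor $1+\delta^2$ of the Cramér–Rao bound needs $\delta^{-2}$ times as many. None of these numbers depends on $n$. The upper bounds need no given summary statistic or proposal distribution, and allow the local approximation of the score to be inexact. The lower bounds apply to every adaptive procedure. Applications include time-inhomogeneous hidden Markov models.

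## 1. Introduction

A simulator is often the only access we have to a statistical model. Approximate Bayesian computation (Beaumont et al., 2002), indirect inference (Gouriéroux et al., 1993) and their neural successors turn simulated datasets into statements about a parameter $\theta\in\mathbb R^p$. Their cost is usually measured by the number, $N$, of datasets simulated.

Li & Fearnhead (2018a) asked whether $N$ can stay fixed as the number of observations, $n$, grows. They took a $p$-dimensional summary statistic obeying a central limit theorem, and a proposal distribution with the right location and scale. They showed that the approximate posterior mean then has variance $1+O(1/N)$ times that of the maximum likelihood estimator based on the summary.

That result takes the summary and proposal as given, and measures success against the summary. What the user wants is the posterior given all the data. This is hardest to obtain when the data contain no replication, as happens with covariates, time-varying dynamics or individually specified agents. Each observation then has its own unknown law, about which $N$ simulated datasets supply only $N$ draws. With $N$ fixed, no term of the log likelihood can be estimated consistently, and there are $n$ such terms.

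We show that a fixed $N$ nevertheless recovers the full-data posterior to any given accuracy, and we find the order of the $N$ required. Let $\beta\in\{2,3,\ldots,\infty\}$ be the smoothness of the model in $\theta$, with $\beta=\infty$ meaning analytic, and put
$$
H(\delta)=\begin{cases}\delta^{-2/(\beta-1)},&\beta<\infty,\\ \log^2(1/\delta),&\beta=\infty.\end{cases}
$$
Let $K$ measure the size of the local terms in the score, as defined in Section 2. Theorems 1 and 2 give the following minimax orders as $n\to\infty$.

| Target | Simulated datasets necessary and sufficient |
|---|---|
| A draw within $\delta$ of the full-data posterior | $KH(\delta)$ |
| Variance within a factor $1+\delta^2$ of the Cramér–Rao bound | $K\delta^{-2}H(\delta)$ |

Two consequences stand out. First, the factor $1+O(1/N)$ cannot be attained relative to the full data. Even for independent binary observations, the best possible excess variance is of order $N^{-1+1/\beta}$, or $N^{-1}\log^2N$ in the analytic case. Second, an accurate posterior draw is much cheaper than an accurate point estimate. For analytic models its error decays exponentially in $(N/K)^{1/2}$.

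The upper bound combines three steps. We learn a separate local score for each observation, with small bias but a variance that need not be small. We add these to form a $p$-dimensional summary and centre it by further simulation, which stops the $n$ biases from accumulating. Finally, we measure the Monte Carlo noise that remains and let it supply part of the spread of the posterior draw.

The closest earlier idea is due to McFadden (1989). For independent discrete choices, he obtained root-$n$ consistency from a fixed number of draws per observation by multiplying simulated residuals by separately computed instruments. He also noted that efficiency is approached as both become accurate. Scores of auxiliary or composite likelihoods were used as summaries by Gallant & Tauchen (1996) and Ruli et al. (2016). Rimella et al. (2023) estimate composite likelihood factors by simulation. Yan et al. (2026) do so with neural networks, assuming stationarity.

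For independent and identically distributed data, Nickl & Pötscher (2010) and Kaji et al. (2023) attain the Cramér–Rao bound with simulated samples of larger order than $n$. Khoo et al. (2025) and Jiang et al. (2025, 2026) learn the score. The latter authors localize the simulations and centre the learned score, as we do, and their guarantees require the learning errors to vanish as $n$ grows. The guarantees for neural posterior estimation of Frazier et al. (2024) and Li & Tang (2026) use budgets that grow with $n$. Frazier et al. (2018) and Li & Fearnhead (2018b) describe the approximate posterior for a given summary. We know of no earlier result that recovers the full-data posterior of a non-stationary dependent model with a budget free of $n$, and of no matching lower bound.

Absorbing estimation noise into sampling noise is familiar from stochastic gradient samplers (Ahn et al., 2012). Chen et al. (2026) show that sampling with stochastic gradients admits high-accuracy guarantees that optimization does not. The exponent $1-1/\beta$ is known from stochastic optimization with function values (Polyak & Tsybakov, 1990). Our use of the log-Sobolev inequality to compare a posterior with a normal law follows Dehaene (2019) and Kasprzak et al. (2022).

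## 2. Notation and Set-up

Observations $Y_1,Y_2,\ldots$ take values in arbitrary measurable spaces, and the data are $Y_{\rm obs}=(Y_1,\ldots,Y_n)$. The model is defined for $\theta\in\Theta=[-2,2]^p$. The prior density $\pi$ is continuously differentiable on $\mathbb R^p$, vanishes outside $[-1,1]^p$, and satisfies $\int|\nabla\pi|^2/\pi<\infty$.

Given $\vartheta\in\Theta$ and $m\le n$, the simulator returns an independent draw of $(Y_1,\ldots,Y_m)$ at cost $m/n$. It cannot condition on the data, and it reveals neither latent variables nor its random inputs. A *procedure with budget $N$* sees $Y_{\rm obs}$ and makes adaptive, possibly randomized, calls of total cost at most $N$.

One constant $B\ge2$ will bound all the regularity parameters. The indices $t$, called sites, carry a known metric in which each ball of radius $r\ge1$ contains at most $Br^D$ sites, where $D\ge1$. For a time series, $\mathrm{dist}(t,u)=|t-u|$ and $D=1$. We first require weak dependence.

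**Condition 1.** For every $\theta\in\Theta$ and all finite sets of sites $S$ and $S'$, any square-integrable functions of $Y_S$ and $Y_{S'}$ have absolute correlation at most $B|S||S'|\exp\{-\mathrm{dist}(S,S')/B\}$.

At each site the user chooses a *view* $V_t$, which is a finite-valued function of $\{Y_u:u\le t,\ \mathrm{dist}(t,u)\le B\}$. The user also chooses a function $W_t$ of $V_t$. In a time series, $V_t$ would be a rounded window of observations ending at $t$, and $W_t$ the same window without its last entry. Write $P_t(v;\theta)=\mathrm{pr}_\theta(V_t=v)$. These functions are unknown, and we assume no relation between them at different sites.

**Condition 2.** For all $t$, all possible values $v$ and all $\theta\in\Theta$, we have $P_t(v;\theta)\ge1/K$. For each integer $1\le j\le\beta$, $P_t(v;\cdot)$ is $j$ times continuously differentiable. Its $j$th derivative in any unit direction is at most $j!\,B^jP_t(v;\theta)$ in absolute value.

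The views must identify the parameter.

**Condition 3.** For $n\ge B$ and $\theta,\theta'\in\Theta$,
$$
\frac1n\sum_{t\le n}\sum_v\{P_t(v;\theta)^{1/2}-P_t(v;\theta')^{1/2}\}^2\ge|\theta-\theta'|^2/B.
$$

The last condition is our only assumption on the full likelihood. Let $u_t(V_t;\theta)=\nabla\log\mathrm{pr}_\theta(V_t\mid W_t)$.

**Condition 4.** The likelihood of $Y_{\rm obs}$ is positive, continuously differentiable in $\theta$ and differentiable in quadratic mean, with score $\dot\ell_n(\theta)$ and Fisher information $I_n(\theta)$. For $n\ge B$ and $\theta\in[-1,1]^p$,
$$
E_\theta\Big|\dot\ell_n(\theta)-\sum_{t\le n}u_t(V_t;\theta)\Big|^2\le\eta^2n.
$$

We can take $\eta=0$ when the observations are discrete and each depends on its predecessors only through those within distance $B$. In Section 5, larger views make $\eta$ arbitrarily small in models with latent variables or continuous data.

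For fixed sites and views, let $\mathcal M$ be the class of models satisfying Conditions 1–4 with given $\beta,B,K$ and $\eta$. We judge a draw $\theta^*$ and an estimator $\hat\theta$ by
$$
\mathrm{TV}_n=E\big\|\mathrm{pr}(\theta^*\in\cdot\mid Y_{\rm obs})-\pi(\cdot\mid Y_{\rm obs})\big\|,\qquad
R_n=p^{-1}E\{(\hat\theta-\theta)^{\mathsf T}I_n(\theta)(\hat\theta-\theta)\}.
$$
Here $\|\cdot\|$ is total variation distance, $\pi(\cdot\mid Y_{\rm obs})$ is the exact posterior, and the expectations take $\theta$ from the prior. The value $R_n=1$ corresponds to the Cramér–Rao bound.

## 3. Attainable Accuracy

### 3.1. Learning a summary statistic

There are two tuning constants: $\gamma\in(0,1/2]$ controls bias, and $\sigma\in(0,1]$ controls noise. Set
$$
(r,\tau)=\begin{cases}\big(\beta-1,\ \gamma^{1/(\beta-1)}/(2B)\big),&\beta<\infty,\\ \big(\lceil2\log_2(1/\gamma)\rceil,\ 1/(2B)\big),&\beta=\infty,\end{cases}
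\qquad\lambda=r/\tau,\qquad M=\lceil K\lambda^2/\sigma^2\rceil.
$$

We need a numerical differentiation rule. Bernstein's inequality gives $|q'(0)|\le\lambda\max_{|x|\le\tau}|q(x)|$ for polynomials $q$ of degree at most $r$. A linear functional on this space is a combination of at most $r+1$ point evaluations, with absolute weights summing to its norm (Rivlin, 1990, Ch. 2). Hence there are at most $r+1$ nodes $x_i\in[-\tau,\tau]$, with nonzero weights $\omega_i$, such that
$$
\sum_i\omega_iq(x_i)=q'(0)\quad(\deg q\le r),\qquad\sum_i|\omega_i|\le\lambda.\tag{1}
$$
Let $e_j$ be the $j$th coordinate vector.

**Algorithm 1.** *One run at $\vartheta\in[-1,1]^p$.*

1. For each $i$ and $j$, simulate $\lceil M|\omega_i|/\lambda\rceil$ datasets at $\vartheta+x_ie_j$. Let the $j$th component of $\hat P'_t(v)$ be the sum over $i$ of $\omega_i$ times the proportion of these datasets with $V_t=v$.
2. Simulate $M$ datasets at $\vartheta$, and let $n_t(v)$ be the number with $V_t=v$. Form $(M+1)\hat P'_t(v)/\{n_t(v)+1\}$. Subtract the same expression for the corresponding value of $W_t$, and call the result $\hat g_t(v)$. The summary statistic is $T(Y)=\sum_{t\le n}\hat g_t(V_t)$.
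3. Simulate $M$ further datasets at $\vartheta$, with views $V_t^{(i)}$. Put $G_t=\hat g_t(V_t^{\rm obs})-M^{-1}\sum_i\hat g_t(V_t^{(i)})$ and $G=\sum_tG_t$.
4. Simulate $Y^{[0]}$ at $\vartheta$, and $Y^{[j]}$ at $\vartheta+n^{-1/4}e_j$ for each $j$. Let $\hat J$ have $j$th column $n^{-3/4}\{T(Y^{[j]})-T(Y^{[0]})\}$.

Since $M\ge r+1$, a run costs at most $(2p+2)M+p+1$.

### 3.2. Estimation and sampling

Let $\Theta_n=n^{-1}\mathbb Z^p\cap[-1,1]^p$. For a square matrix $A$, write $A_s=(A+A^{\mathsf T})/2$.

**Algorithm 2.** *An estimate and a posterior draw.*

1. Let $n_0=\lceil n^{1/2}\rceil$. Take a subgrid of $\Theta_n$ with spacing of order $n^{-1/(4p)}$. At each of its points, simulate the first $n_0$ observations twice, giving views $V'_t$ and $V''_t$. Let $\vartheta$ be a point minimizing
$$
Q(\vartheta)=n_0^{-1}\sum_{t\le n_0}\{1(V'_t=V''_t)-2\cdot1(V'_t=V_t^{\rm obs})\}.
$$
2. Repeat $\lceil\log_2(4p)\rceil$ times: run Algorithm 1 at $\vartheta$, and replace $\vartheta$ by a point of $\Theta_n$ nearest to $\vartheta+\hat J^{-1}G/n$.
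3. Make two independent runs at $\vartheta$. Keep $(G_t)$ and $\hat J$ from the first, and $(G'_t)$ from the second. Let $\hat\theta$ be the projection of $\vartheta+\hat J^{-1}(G+G')/(2n)$ onto $\Theta$.
4. Draw $\theta^*\sim N(\hat\theta,\hat\Omega/n)$, where
$$
\hat\Omega=\hat J_s^{-1}-\hat J^{-1}\hat\Gamma\hat J^{-\mathsf T},\qquad
\hat\Gamma=\frac1{4n}\sum_{\mathrm{dist}(t,u)\le\log^2n}(G_t-G'_t)(G_u-G'_u)^{\mathsf T}.
$$

An update is skipped if $\hat J$ is singular. We set $\theta^*=\hat\theta$ if $\hat\Omega$ is undefined or not positive definite. Step 1 costs $O(n^{-1/4})$, and is the only step that uses shortened datasets.

**Theorem 1.** *There is a constant $c$, depending only on $p,\beta$ and $D$, such that the following hold for every $\delta\in(0,1/2]$.*

*(i) For suitable $\gamma$ and $\sigma$, Algorithm 2 has budget at most $B^cKH(\delta)$ for all large $n$, and*
$$
\limsup_{n\to\infty}\sup_{\mathcal M}\mathrm{TV}_n\le\delta+B^c\eta.
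$$

*(ii) Suppose $\eta\le B^{-c}$. For suitable $\gamma$ and $\sigma$, Algorithm 2 has budget at most $B^cK\delta^{-2}H(\delta)$ for all large $n$, and*
$$
\limsup_{n\to\infty}\sup_{\mathcal M}R_n\le1+\delta^2+B^c\eta^2.
$$

In part (ii), $\sigma$ is of order $\delta$. In part (i), it is a constant, because the noise in $\hat\theta$ need only be smaller than the posterior spread. Step 4 subtracts its variance from the variance to be added. This accounts for the saving of $\delta^{-2}$.

We have not assumed local asymptotic normality, or that $I_n/n$ converges. A Bernstein–von Mises theorem comes out of the proof, and we use it for the lower bounds.

**Proposition 1.** *With $c$ as in Theorem 1,*
$$
\limsup_{n\to\infty}\sup_{\mathcal M}E\big\|\pi(\cdot\mid Y_{\rm obs})-N\{\theta+I_n(\theta)^{-1}\dot\ell_n(\theta),\,I_n(\theta)^{-1}\}\big\|\le B^c\eta.
$$

## 4. Lower Bounds

Neither budget in Theorem 1 can be reduced, even for independent observations and a more flexible simulator.

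**Theorem 2.** *There are positive constants $B_0,c_0$ and $\delta_0$, depending only on $p$ and $\beta$, with the following property. For $B\ge B_0$, $K\ge4$, $\eta=0$ and $\delta\le\delta_0$, there are sites and views for which:*

*(i) every procedure with budget $N\le c_0KH(\delta)$ has $\liminf_n\sup_{\mathcal M}\mathrm{TV}_n\ge\delta$;*

*(ii) every procedure with budget $N\le c_0K\delta^{-2}H(\delta)$ has $\liminf_n\sup_{\mathcal M}R_n\ge1+\delta^2$.*

*Both statements remain true if the supremum is restricted to independent observations, and the procedure may simulate any single $Y_t$, at any parameter value, at cost $1/n$.*

For fixed $B\ge B_0$ and $\eta=0$, Theorems 1 and 2 establish the table in Section 1. Solving for $\delta$ shows that, for large $N/K$, the minimax excess risk is of order
$$
(K/N)^{1-1/\beta}\quad(\beta<\infty),\qquad(K/N)\log^2(N/K)\quad(\beta=\infty).
$$
The case $K=4$ uses binary data. There is no conflict with the factor $1+O(1/N)$ of Li & Fearnhead (2018a). That factor accounts for calibrating a given summary, and the larger loss here comes from having to learn one.

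## 5. Examples

Consider a time-inhomogeneous hidden Markov model on arbitrary latent spaces. The latent chain $X_t$ has initial density $a_1(x;\theta)$ and transition densities $a_t(x,x';\theta)$. Given the chain, the $Y_t$ are independent with densities $f_t(X_t,y;\theta)$. We make the following assumptions, for a constant $b$ and a finite $\beta$.

- All these densities are taken with respect to fixed probability measures and lie in $[1/b,b]$. They have $\beta$ continuous derivatives in $\theta$, with directional derivatives bounded by $b$.
- The observations lie in a fixed finite set or in $[0,1]^d$, with the uniform reference measure. In the second case, $f_t$ and $\nabla_\theta f_t$ are Hölder in $y$ with exponent $s\in(0,1]$ and constant $b$.
- Condition 3 holds, with $b$ in place of $B$, for windows of some fixed length. In the continuous case these are rounded to a fixed nontrivial dyadic grid.

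Subject to these bounds, the densities may change arbitrarily with $t$.

**Proposition 2.** *Over this class, for all small $\delta$, $\limsup_n\sup\mathrm{TV}_n\le\delta$ is attained with budget:*

*(i) $\delta^{-C}$ for finite-valued observations;*

*(ii) $\exp\{C\log^2(1/\delta)\}$ for observations in $[0,1]^d$;*

*(iii) $C\delta^{-d/s-2/(\beta-1)}$ for independent observations in $[0,1]^d$, that is, when there is no latent chain.*

*Here $C$ depends only on the class. Multiplying these budgets by $\delta^{-2}$ attains $\limsup_n\sup R_n\le1+\delta^2$. In case (iii), both orders are optimal once $b$ exceeds a constant depending only on $p$ and $d$.*

Letting $\delta$ decrease slowly with $n$ shows that any budget tending to infinity, however slowly, gives $\sup\mathrm{TV}_n\to0$ in all three cases. In case (iii), for large $b$, no bounded budget does.

## 6. Discussion

For the models considered, full-data Bayesian inference to a given accuracy costs a fixed multiple of the cost of simulating the data once. That multiple depends on the complexity of the local terms of the score and on smoothness in the parameter. Replication across observations is not needed.

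The results have several limits. We let $n\to\infty$ with $p$ and $\delta$ fixed, and the error in the posterior is averaged over the prior. The user must supply the views and the regularity constants, and $K$ grows quickly with the size of a view. We do not claim that parts (i) and (ii) of Proposition 2 are sharp. Its boundedness assumptions also exclude the stochastic volatility example of Li & Fearnhead (2018a). Finally, the lower bounds concern simulators whose random inputs are hidden. Access to those inputs can reduce simulation noise (Evdokimov, 2016).

# Supplementary Material

## 7. Proof of Results from Section 3

### 7.1. Overview and notation

We first show that the learned summary has, on average over the simulations, nearly the same fluctuations as the score. We then expand $\hat\theta$ as the sum of a term determined by the data and a normal Monte Carlo error. The log-Sobolev inequality identifies the first term as the centre of the posterior.

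Write $x\lesssim y$ if $x\le B^cy$, where $c$ depends only on $p,\beta$ and $D$. As $B\ge2$, this absorbs numerical constants. For matrices, the relation refers to the norm. The letter $C$, and the symbols $O$ and $o$, may depend on $B,K,\gamma,\sigma$ and $\pi$. They are uniform over $\mathcal M$ and over the true value $\theta\in[-1,1]^p$.

Write $Z\prec x_n$, or $Z=O_\prec(x_n)$, if for every $k\ge1$ we have $\mathrm{pr}_\theta(|Z|>n^{1/k}x_n)\le n^{-k}$ for all large $n$, with the same uniformity. If in addition $|Z|$ and $1/x_n$ are bounded by a power of $n$, then $E|Z|^2=O(n^{1/k}x_n^2)$ for every $k$.

Put $\varepsilon=\eta+\gamma$. Throughout this section, $\varepsilon$ and $\sigma$ are at most $B^{-c_1}$, where $c_1$ is a sufficiently large constant depending on $p,\beta$ and $D$. Let $\bar g_t(v;\vartheta)$ be the expectation of $\hat g_t(v)$ in a run at $\vartheta$, and define
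$$
U(\theta)=\sum_{t\le n}\{\bar g_t(V_t^{\rm obs};\theta)-E_\theta\bar g_t(V_t;\theta)\},\qquad
J(\theta)=\frac1n\sum_{t\le n}\sum_v\bar g_t(v;\theta)\nabla P_t(v;\theta)^{\mathsf T}.
$$
Let $\mathcal I(\theta)=I_n(\theta)/n$. An omitted argument is the true value $\theta$.

### 7.2. Proof of Theorem 1 and Proposition 1

We use five lemmas, which are proved in Section 7.3. Call vectors $\zeta_1,\ldots,\zeta_n$ *local* if there are independent datasets, each drawn at some parameter in $\Theta$, such that $\zeta_t$ is a function of their observations within distance $B$ of $t$.

**Lemma 1.** *Assume Condition 1. Let the $\zeta_t$ be local, with mean zero and $|\zeta_t|\le C$, and let $Z=\sum_{t\le n}\zeta_t$. Then, uniformly over such arrays:*

*(i) $E|Z|^2\lesssim\sum_tE|\zeta_t|^2$;*

*(ii) $Z\prec n^{1/2}$;*

*(iii) the bounded Lipschitz distance between the law of $n^{-1/2}Z$ and $N\{0,\mathrm{var}(Z)/n\}$ tends to zero;*

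*(iv) $n^{-1}\sum_{\mathrm{dist}(t,u)\le\log^2n}\zeta_t\zeta_u^{\mathsf T}-\mathrm{var}(Z)/n\to0$ in mean square.*

**Lemma 2.** *For all $t$, $v$ and $\vartheta\in[-1,1]^p$,*
$$
|\hat g_t(v)|\le C,\qquad|\bar g_t(v;\vartheta)-u_t(v;\vartheta)|\lesssim\gamma,\qquad E|\hat g_t(v)-\bar g_t(v;\vartheta)|^2\lesssim\sigma^2.
$$
*The functions $\bar g_t(v;\cdot)$ and $J$ are Lipschitz with constant $C$.*

**Lemma 3.** *For $\theta\in[-1,1]^p$ and $n\ge B$,*
$$
J=n^{-1}E_\theta(U\dot\ell_n^{\mathsf T}),\qquad E_\theta|U-\dot\ell_n|^2\lesssim n\varepsilon^2,\qquad|J-\mathcal I|\lesssim\varepsilon.
$$
*The matrices $\mathcal I,J,J_s$ and their inverses are $\lesssim1$, and $J_s$ is positive definite.*

**Lemma 4.** *After step 1 of Algorithm 2, $\vartheta-\theta\prec n^{-1/(8p)}$.*

**Lemma 5.** *Let $\mathcal F$ be generated by $Y_{\rm obs}$ and all simulations preceding a run at $\vartheta\in\Theta_n$. Suppose $\vartheta-\theta\prec n^{-a}$, where $0<a\le1/2$, and put $G^\circ=G-E(G\mid\mathcal F)$. Then*
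$$
E(G\mid\mathcal F)=U+nJ(\theta-\vartheta)+O_\prec(n^{1-2a}),\qquad\hat J-J\prec n^{-1/4}+n^{-a},
$$
*where $J(\theta-\vartheta)$ is a matrix product. Moreover, $G^\circ\prec n^{1/2}$ and $E(|G^\circ|^2\mid\mathcal F)\lesssim n\sigma^2$.*

*Proof of Theorem 1 and Proposition 1.*

*Localization.* Lemma 1(ii) gives $U\prec n^{1/2}$. By Lemmas 3 and 5,
$$
\vartheta+\hat J^{-1}G/n-\theta=J^{-1}(U+G^\circ)/n+O_\prec(n^{-2a}+n^{-a-1/4}).\tag{2}
$$
Each pass through step 2 therefore replaces $a$ by $\min(2a,1/2)$, since rounding to $\Theta_n$ adds only $O(1/n)$. By Lemma 4, we have $a=1/2$ at the start of step 3.

From now on, $\vartheta$ and $\mathcal F$ refer to that moment. Put $\bar G=(G+G')/2-E(G\mid\mathcal F)$. The calculation giving (2) also gives
$$
\hat\theta-\theta=J^{-1}(U+\bar G)/n+O_\prec(n^{-3/4}).\tag{3}
$$

*Risk.* Write $U+\bar G=J\mathcal I^{-1}\dot\ell_n+Z$. By Lemma 3 and $E(\bar G\mid\mathcal F)=0$, we have $E_\theta(Z\dot\ell_n^{\mathsf T})=0$. Thus $Z$ is the residual from linear projection on $\dot\ell_n$, and
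$$
E_\theta|Z|^2\le E_\theta|U+\bar G-\dot\ell_n|^2\lesssim n(\varepsilon^2+\sigma^2).
$$
The remainder in (3) is bounded, so its mean square is $o(1/n)$. Hence
$$
E_\theta\{(\hat\theta-\theta)^{\mathsf T}I_n(\hat\theta-\theta)\}=p+n^{-1}E_\theta|\mathcal I^{1/2}J^{-1}Z|^2+o(1)\le p+B^c(\varepsilon^2+\sigma^2)+o(1).\tag{4}
$$

*The law of the draw.* Define the $\mathcal F$-measurable quantities
$$
\mu=\vartheta+J(\vartheta)^{-1}E(G\mid\mathcal F)/n,\qquad A=J(\vartheta)_s,\qquad\Gamma=\mathrm{var}(\bar G\mid\mathcal F)/n,
$$
and let $\Omega=A^{-1}-J(\vartheta)^{-1}\Gamma J(\vartheta)^{-\mathsf T}$. Since $\Gamma\lesssim\sigma^2$, we have $\Omega\ge A^{-1}/2$ when $c_1$ is large. Lemmas 2 and 5 give
$$
\mu-\theta=J^{-1}U/n+O_\prec(n^{-1}),\qquad
n^{1/2}(\hat\theta-\mu)=n^{-1/2}J(\vartheta)^{-1}\bar G+O_\prec(n^{-1/4}).\tag{5}
$$

Given $\mathcal F$, the $G_t-G'_t$ are local with mean zero, and $\mathrm{var}(G-G'\mid\mathcal F)=4n\Gamma$. By Lemma 1(iv), $\hat\Gamma-\Gamma\to0$ in probability, and hence $\hat\Omega-\Omega\to0$ in probability. Up to an expected total variation error of $o(1)$, the conditional law of $n^{1/2}(\theta^*-\mu)$ is therefore the mixture of the laws
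$$
N\{n^{-1/2}J(\vartheta)^{-1}\bar G,\ \Omega\}.
$$
The probability of a set under $N(x,\Omega)$ is a bounded Lipschitz function of $x$, uniformly over sets. Lemma 1(iii) thus allows us to replace the random mean by a normal vector with the same covariance. The two covariances add to $A^{-1}$, so
$$
E\big\|\mathrm{pr}(\theta^*\in\cdot\mid\mathcal F)-N\{\mu,(nA)^{-1}\}\big\|=o(1).\tag{6}
$$

*The exact posterior.* The Gaussian log-Sobolev inequality (Gross, 1975) states that, for a density $\nu$ with weakly differentiable square root and $q$ the density of $N(\mu,\Sigma)$,
$$
\mathrm{KL}(\nu,q)\le\tfrac12\int|\Sigma^{1/2}\nabla\log(\nu/q)|^2\,\nu.
$$
The simulations are conditionally independent of $\theta$ given $Y_{\rm obs}$. The law of $\theta$ given $\mathcal F$ is therefore $\nu=\pi(\cdot\mid Y_{\rm obs})$. Take $\Sigma=(nA)^{-1}$ and average over $\mathcal F$, to obtain
$$
E\,\mathrm{KL}(\nu,q)\lesssim n^{-1}E\big|\dot\ell_n(\theta)+\nabla\log\pi(\theta)-nA(\mu-\theta)\big|^2.
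$$
By (5) and the Lipschitz property of $J$, we have $nA(\mu-\theta)=J_sJ^{-1}U+O_\prec(1)$, and the remainder is at most $Cn$. Lemma 3 gives $|J_s-J|\lesssim\varepsilon$, $E|U|^2\lesssim n$ and $E|\dot\ell_n-U|^2\lesssim n\varepsilon^2$. Also $E|\nabla\log\pi|^2<\infty$. Thus $E\,\mathrm{KL}(\nu,q)\lesssim\varepsilon^2+o(1)$, and Pinsker's inequality gives
$$
E\big\|\pi(\cdot\mid Y_{\rm obs})-N\{\mu,(nA)^{-1}\}\big\|\lesssim\varepsilon+o(1).\tag{7}
$$
By (6), (7) and convexity of total variation, $\mathrm{TV}_n\lesssim\varepsilon+o(1)$.

*Tuning.* The budget is $\lesssim M\lesssim KH(\gamma)/\sigma^2$. Let $c_2$ be a large constant and take $\gamma=B^{-c_2}\delta$, so that $H(\gamma)\lesssim H(\delta)$. Take $\sigma=B^{-c_2}$ for part (i), and $\sigma=B^{-c_2}\delta$ for part (ii), using (4). If $\eta>B^{-c_1}/2$, part (i) and Proposition 1 are trivial for large $c$. This proves Theorem 1.

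Finally, by (5) and Lemma 3, both $|A-\mathcal I|$ and $n^{1/2}|\mu-\theta-I_n^{-1}\dot\ell_n|$ have expectation $\lesssim\varepsilon+o(1)$. So does the distance between the normal laws in (7) and in Proposition 1. Letting $\gamma\to0$ after $n\to\infty$ proves the proposition. ∎

### 7.3. Proof of lemmas

*Proof of Lemma 1.* For independent pairs of random elements, the maximal correlation between all the first members and all the second members is the largest of the individual maximal correlations (Csáki & Fischer, 1963; see Bradley, 2005). Condition 1 therefore holds jointly for the independent datasets.

Each $\zeta_t$ involves at most $B^{D+1}$ sites. Components of $\zeta_t$ and $\zeta_u$ thus have absolute correlation $\lesssim\exp\{-\mathrm{dist}(t,u)/B\}$. The sum of this bound over $u$ is $\lesssim1$, which proves (i).

Given $t_1,\ldots,t_k$, let $x$ be the length of the longest edge in a minimal spanning tree. Removing that edge splits the points into two groups at distance at least $x$. Each joint moment of components of the $\zeta_{t_i}$ is then within $C_ke^{-x/B}$ of the value it would have if the groups were independent. In that case the joint cumulant would vanish, so it is at most $C_ke^{-x/B}$ in absolute value. At most $C_kn(1+y)^{D(k-1)}$ tuples have $x\le y$. Consequently, for $k\ge2$,
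$$
\sum_{t_1,\ldots,t_k\le n}|\mathrm{cum}(\zeta_{t_1},\ldots,\zeta_{t_k})|\le C_kn.\tag{8}
$$

It follows that $E|Z|^{2k}\le C_kn^k$, and Markov's inequality gives (ii). The cumulants of $n^{-1/2}Z$ of order three or more tend to zero. The method of moments, applied along subsequences on which the covariance converges, gives (iii).

In (iv), the bias tends to zero by the covariance bound. For the variance, write the covariance of two products as a fourth cumulant plus two products of covariances. Then (8) and the covariance bound show that the variance is $O(n^{-1}\log^{2D}n)$. ∎

*Proof of Lemma 2.* The probabilities of $W_t$ are sums of those of $V_t$, so they also satisfy Condition 2. It is enough to treat the term for $V_t$. Write $P=P_t(v;\vartheta)$ and $\hat w=(M+1)/\{n_t(v)+1\}$. Note that $\hat w$ is independent of $\hat P'=\hat P'_t(v)$.

Condition 2 gives $P_t(v;\vartheta+xe_j)\le e^{B\tau}P\le2P$ for $|x|\le\tau$. On this interval, the Taylor polynomial of degree $r$ has error at most $2(B\tau)^{r+1}P$. By (1), each component of $E\hat P'-\nabla P$ is at most
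$$
2\lambda(B\tau)^{r+1}P=2rB(B\tau)^rP\le3B\gamma P
$$
in absolute value. Each component of $\hat P'$ has variance at most
$$
\sum_i\frac{2P\omega_i^2}{M|\omega_i|/\lambda}\le\frac{2\lambda^2P}{M}.
$$

For a binomial count $Z$ with parameters $M$ and $P$, the standard negative-moment calculation (Chao & Strawderman, 1972) gives
$$
E\hat w=\frac{1-(1-P)^{M+1}}P,\qquad E\frac1{(Z+1)\cdots(Z+k)}\le\frac1{(M+1)\cdots(M+k)P^k}.
$$
Using
$$
\frac1{(Z+1)^2}\le\frac1{(Z+1)(Z+2)}+\frac3{(Z+1)(Z+2)(Z+3)},
$$
we find $E\hat w^2\le P^{-2}+3/(MP^3)$. As $MP\ge1$ and $2e^{-x}\le1/x$, it follows that $E\hat w^2\le4/P^2$ and $\mathrm{var}(\hat w)\le4/(MP^3)$.

Now $MP\ge\lambda^2\ge H(\gamma)$, so $(1-P)^{M+1}\le e^{-H(\gamma)}\lesssim\gamma$. This proves the bound on the bias. By independence, each component of $\hat P'\hat w$ has variance
$$
E(\hat w^2)\,\mathrm{var}(\hat P')+(E\hat P')^2\,\mathrm{var}(\hat w)\lesssim\lambda^2/(MP)\le\sigma^2.
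$$

Boundedness is clear. Finally, $\bar g_t$ is a fixed polynomial in probabilities that are Lipschitz in $\vartheta$. Since $\nabla P_t$ is also Lipschitz, so is $J$. ∎

*Proof of Lemma 3.* For bounded $f$, differentiability in quadratic mean gives $\nabla E_\theta f=E_\theta(f\dot\ell_n)$. This proves the formula for $J$.

The $u_t$ have mean zero, so $U-\sum_tu_t$ is the centred sum of the $\bar g_t-u_t$. Lemmas 1(i) and 2, with Condition 4, give $E|U-\dot\ell_n|^2\lesssim n\varepsilon^2$. Since $|u_t|\le2B$, Lemma 1(i) and Condition 4 also give $\mathcal I\lesssim1$. The Cauchy–Schwarz inequality then gives $|J-\mathcal I|\lesssim\varepsilon$.

For a unit vector $e$, put $\zeta_t=e^{\mathsf T}\nabla\log P_t(V_t;\theta)$ and $x=\sum_tE\zeta_t^2$. Letting $\theta'\to\theta$ in Condition 3 shows that $x\ge4n/B$. The sum $\sum_t\zeta_t$ has covariance $x$ with $e^{\mathsf T}\dot\ell_n$, and has variance $\lesssim x$ by Lemma 1(i). Hence $n\lesssim x\lesssim e^{\mathsf T}I_ne$, so $\mathcal I^{-1}\lesssim1$. The claims about $J$ and $J_s$ follow because $\varepsilon\le B^{-c_1}$. ∎

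*Proof of Lemma 4.* Up to a term not depending on $\vartheta$,
$$
E_\theta Q(\vartheta)=n_0^{-1}\sum_{t\le n_0}\sum_v\{P_t(v;\vartheta)-P_t(v;\theta)\}^2.
$$
By Conditions 2 and 3, this lies between $4|\vartheta-\theta|^2/(BK)$ and $C|\vartheta-\theta|^2$. Lemma 1(ii) and a union bound give $\max|Q-E_\theta Q|\prec n^{-1/4}$ over the subgrid. Comparing the minimizer with the subgrid point nearest to $\theta$ gives $|\vartheta-\theta|^2\prec n^{-1/4}+n^{-1/(2p)}$. ∎

*Proof of Lemma 5.* The datasets used in different steps of a run are independent. Therefore
$$
E(G\mid\mathcal F)=\sum_t\{\bar g_t(V_t^{\rm obs};\vartheta)-E_\theta\bar g_t(V_t;\vartheta)\}+\sum_t\sum_v\bar g_t(v;\vartheta)\{P_t(v;\theta)-P_t(v;\vartheta)\},
$$
where $E_\theta$ holds $\vartheta$ fixed.

For a fixed $\vartheta$, the first sum minus $U$ is a centred sum of local terms bounded by $C|\vartheta-\theta|$. Apply Lemma 1(ii), with a union bound over the $(2n+1)^p$ points of $\Theta_n$. At the random $\vartheta$, the difference is then $\prec n^{1/2-a}\le n^{1-2a}$. By Taylor's theorem and the Lipschitz property of $J$, the second sum is $nJ$ times $\theta-\vartheta$, plus $O(n|\theta-\vartheta|^2)$. This proves the first claim.

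Given $\mathcal F$, the vector $T(Y^{[j]})-T(Y^{[0]})$ is a sum of bounded local terms, with mean $n^{3/4}J(\vartheta)e_j+O(n^{1/2})$. Lemma 1(ii) gives $\hat J-J(\vartheta)\prec n^{-1/4}$, and $J(\vartheta)-J\prec n^{-a}$.

Given $\mathcal F$, the $G_t$ are also bounded and local. Replacing $\hat g_t$ by $\bar g_t$ changes $G_t$ by a term with mean square $\lesssim\sigma^2$. What remains has conditional variance $\lesssim1/M\le\sigma^2$. Lemma 1(i) and (ii) give the claims about $G^\circ$. ∎

## 8. Proof of Results from Section 4

### 8.1. A family of models

Take a probability space divided into $k$ cells of equal mass, and let $z(y)$ be the cell containing $y$. Let $\phi$ and $\psi$ be functions such that
$$
|\phi|\le1/8,\qquad|\psi|\le1,\qquad\int\phi=0,\qquad\int\phi^2\ge\kappa,\qquad\int\psi^2\ge\kappa,
$$
and such that $\psi$ integrates to zero over each cell. In this section, $c_i$ and $C_i$ are positive constants depending only on $p,\beta$ and $\kappa$.

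Group the sites into consecutive rounds of $p$. The observations are independent, and the $j$th site of each round has density
$$
f_t(y;\theta)=1+\theta_j\phi(y)+\alpha h\,\xi_{t,z(y)}\,\psi(y)\,\chi_t(\theta_j/h),\qquad h=H(\alpha)^{-1/2}.\tag{9}
$$
Here the $\xi_{t,z}$ are signs, and $\chi_t$ is the sine in odd rounds and the cosine in even rounds. The amplitude $\alpha$ is small enough that $h\le1$, $\alpha\le1/4$ and $\alpha\le\kappa^{1/2}/2$. Then $1/2\le f_t\le3/2$.

The $i$th derivative of the last term of (9) is at most $\alpha h^{1-i}$, which is at most $i!$ for $i\le\beta$. For finite $\beta$, this holds because $h^{\beta-1}=\alpha$. For $\beta=\infty$, it holds because $h^{-i}\le i!\,e^{1/h}=i!/\alpha$.

In $L^2$, the distance between $f_t(\cdot;\theta)$ and $f_t(\cdot;\theta')$ is at least $\kappa^{1/2}|\theta_j-\theta'_j|/2$. The matrix $I_n$ is diagonal, and for large $n$ its diagonal entries lie in $[c_1n,C_1n]$.

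For Theorem 2, take $k=\lfloor K/4\rfloor$ and the uniform law on $\{1,\ldots,k\}\times\{-1,1\}$, with cells given by the first coordinate. Let $\psi$ be the second coordinate, $\phi=\psi/8$ and $\kappa=1/64$. Let $V_t=Y_t$, and let $W_t$ be constant. The preceding bounds show that every choice of signs gives a model in $\mathcal M$, with $\eta=0$, once $B\ge B_0$.

Now make the signs independent and uniform, and independent of $\theta$. It suffices to bound the errors averaged over the signs. Let $\dot\ell_{nj}$ be the $j$th component of the score at $\theta$. Put $\bar I_j=E(I_{n,jj}\mid\theta)$. By Hoeffding's inequality,
$$
\mathrm{pr}(|I_{n,jj}-\bar I_j|>n^{3/4})\le2\exp(-c_2n^{1/2}).\tag{10}
$$

### 8.2. Proof of Theorem 2

Consider a procedure that makes at most $Nn$ single-site calls; this covers every procedure with budget $N$. Let $\mathcal G$ be generated by $\theta$, the data, the procedure's own randomness and all the answers it receives.

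**Lemma 6.** *Given $\mathcal G$, $\dot\ell_{nj}$ is a sum of independent, uniformly bounded variables. There are constants $c_3$ and $c_4$ such that, if*
$$
\alpha^2h^2(1+N/k)\le c_3,\tag{11}
$$
*then $\mathrm{var}(\dot\ell_{nj}\mid\mathcal G)\ge c_4\alpha^2n$ with probability at least $9/10-o(1)$.*

*Proof.* An observed or simulated value $y$ at site $t$ multiplies the likelihood of the signs by a factor proportional to $1+x\xi_{t,z(y)}$. Here $x$ is known and $|x|\le2\alpha h\le1/2$. The procedure's choices depend only on earlier values and its own randomness, so they contribute no further factor. The signs therefore remain conditionally independent at every stage. The contribution of site $t$ to $\dot\ell_{nj}$ depends on them only through $\xi_{t,z(Y_t)}$, which proves the first claim.

Let $m_t$ be the conditional mean of $\xi_{t,z(Y_t)}$. Given $\theta$ and the data, $|m_t|\le2\alpha h$, and $m_t$ then evolves as a martingale. A call can change only the $m_t$ of the site called, and only if the answer falls in the cell of $Y_t$. This has conditional probability at most $2/k$. The change is from $m_t$ to $(m_t+x)/(1+m_tx)$, and has size at most $4\alpha h$. By orthogonality of martingale increments, the final values satisfy
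$$
\sum_{t\le n}Em_t^2\le16\alpha^2h^2n(1+2N/k).\tag{12}
$$

Consider a site assigned to coordinate $j$. Put $A=1+\theta_j\phi$, and evaluate $\phi,\psi$ at $Y_t$ and $\chi_t,\chi'_t$ at $\theta_j/h$. Half the difference between the two possible values of its score is
$$
\frac{\alpha\psi(A\chi'_t-h\phi\chi_t)}{A^2-\alpha^2h^2\psi^2\chi_t^2}.
$$
Call the site good if $|\chi'_t|\ge2^{-1/2}$. Since $3/4\le A\le5/4$, the half-difference at a good site is at least $\alpha|\psi|/4$ in absolute value. Using $\psi^2\le1$, we obtain
$$
\mathrm{var}(\dot\ell_{nj}\mid\mathcal G)\ge\frac{\alpha^2}{16}\Big\{\sum_{t\ \rm good}\psi(Y_t)^2-\sum_{t\le n}m_t^2\Big\}.
$$

For every $\theta$, one of any two consecutive rounds supplies a good site. There are thus at least $n/(3p)$ good sites for large $n$. Each has $E\{\psi(Y_t)^2\mid\theta,\xi\}\ge\kappa/2$, so the first sum exceeds $\kappa n/(8p)$ with probability tending to one. For small $c_3$, (12) and Markov's inequality show that the second sum is at most $\kappa n/(16p)$ with probability at least $9/10$. ∎

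Take $\alpha=\Lambda\delta$, where the large constant $\Lambda$ is chosen below. For small $\delta$, we have $\alpha^2h^2\le C_\Lambda\delta^2/H(\delta)$. Hence (11) holds for every budget
$$
N\le c_5k\delta^{-2}H(\delta),\tag{13}
$$
where $c_5$ also depends on $\Lambda$.

*Proof of part (ii).* The argument is a version of the van Trees inequality (Gill & Levit, 1995). As $I_n$ is diagonal, we may assume $\hat\theta\in\Theta$. Given the data and the signs, the procedure does not depend on $\theta$. Integration by parts therefore gives
$$
E\{(\hat\theta_j-\theta_j)(\dot\ell_{nj}+\partial_j\log\pi)\}=1.
$$
Since $\hat\theta_j-\theta_j$ is $\mathcal G$-measurable, we may replace $\dot\ell_{nj}$ here by $\bar\ell=E(\dot\ell_{nj}\mid\mathcal G)$. Under (13), Lemma 6 gives, for large $n$,
$$
E(\bar\ell^{\,2}/\bar I_j)=1-E\{\mathrm{var}(\dot\ell_{nj}\mid\mathcal G)/\bar I_j\}\le1-c_6\alpha^2.
$$
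Put $\rho_j=E\{\bar I_j(\hat\theta_j-\theta_j)^2\}$. The Cauchy–Schwarz inequality now yields
$$
1\le\rho_j^{1/2}\{(1-c_6\alpha^2)^{1/2}+O(n^{-1/2})\},
$$
so $\rho_j\ge1+c_6\alpha^2-o(1)$. By (10) and boundedness of $\hat\theta$, the same bound holds with $I_{n,jj}$ in place of $\bar I_j$. Average over $j$, and choose $\Lambda$ so that $c_6\Lambda^2\ge1$. Since $K\le8k$, the budget in part (ii) satisfies (13) for small $c_0$. ∎

*Proof of part (i).* Suppose that a sampler with budget $N\le c_0KH(\delta)$ has $\mathrm{TV}_n\le\delta$ for all choices of signs, along a subsequence of $n$. Run it $\lceil\delta^{-2}\rceil$ times, independently given the data. For small $c_0$, the total budget satisfies (13). Let $\tilde\theta$ be a sample median of the first coordinates of the draws.

Let $F$ be the distribution function of $N(\theta_1+\dot\ell_{n1}/I_{n,11},\,1/I_{n,11})$. As $F$ is continuous, $|F(\tilde\theta)-1/2|$ is at most the uniform distance between $F$ and the empirical distribution function of the draws. That distance has expectation at most $3\delta+o(1)$. Here $2\delta$ bounds the sampling error, by the Dvoretzky–Kiefer–Wolfowitz inequality, $\delta$ bounds $\mathrm{TV}_n$, and the $o(1)$ term comes from Proposition 1.

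For small $\delta$, Markov's inequality shows that, with probability at least $3/4$,
$$
|I_{n,11}(\tilde\theta-\theta_1)-\dot\ell_{n1}|\le C_2\delta n^{1/2}.
$$
On this event $\tilde\theta-\theta_1=O_p(n^{-1/2})$. By (10), replacing $I_{n,11}$ with $\bar I_1$ changes the left-hand side by $O_p(n^{1/4})$. Thus, with probability at least $3/4-o(1)$, $\dot\ell_{n1}$ lies in a $\mathcal G$-measurable interval of length $4C_2\delta n^{1/2}$.

On the other hand, apply the Berry–Esseen theorem conditionally on $\mathcal G$, using Lemma 6. The probability that $\dot\ell_{n1}$ lies in such an interval is at most $1/10+C_3\delta/\alpha+o(1)$. Choosing $\Lambda\ge4C_3$ gives a contradiction. ∎

## 9. Proof of Results from Section 5

*Proof of Proposition 2.* In this section, $C$ and $\rho\in(0,1)$ depend only on the class. Divide the observation space into $k$ equal bins. These are single points in the finite case, where we put $\varepsilon=0$. In the continuous case they are dyadic cubes, and we put $\varepsilon=k^{-s/d}$. Let $V_t$ record the bins of $Y_{t-L},\ldots,Y_t$, omitting indices below 1, and let $W_t$ omit the last entry.

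*Condition 1.* The chain $(X_t,Y_t)$ has transition densities in $[b^{-2},b^2]$. By Doeblin's argument, its $r$-step transition density is within a factor $1+O(\rho^r)$ of the marginal density.

Let $S$ and $S'$ be at distance $r\ge1$. Split their union, in time order, into maximal runs belonging to one set. The joint density is the product of the marginal densities of the runs and at most $|S|+|S'|$ factors of the form $1+O(\rho^r)$. The same holds for $S$ and for $S'$ separately. Whenever $(|S|+|S'|)\rho^r$ is small, the joint density is therefore within a factor $1+O\{(|S|+|S'|)\rho^r\}$ of the product of the two marginals. This bounds all correlations as required, and otherwise the bound is trivial.

*Conditions 2 and 3.* Let $\mu_t$ be the density of $X_t$, and differentiate the recursion $\mu_t=\int\mu_{t-1}a_t$ a total of $j\le\beta$ times. The $j$th derivative of $\mu_{t-1}$ integrates to zero, so the transition contracts its $L^1$ norm by the factor $1-1/b$. The other terms involve only lower derivatives of $\mu_{t-1}$. By induction on $j$, all these derivatives are bounded in $L^1$ uniformly in $t$. The recursion then bounds them pointwise.

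The probability $P_t(v;\theta)$ is the integral of a product of at most $2L+2$ factors. Each has derivatives bounded by $C$ times its value. Leibniz's rule gives Condition 2, with $B=C(L+1)$ and $K=(bk)^{L+1}$. Condition 3 holds for large enough $L$ and $k$, because refining a statistic cannot decrease Hellinger distance.

*Condition 4.* We follow the forgetting argument of Douc et al. (2004). Let $d_t^l$ be the conditional score of $Y_t$ given $Y_{t-l},\ldots,Y_{t-1}$, without binning, so that $\dot\ell_n=\sum_td_t^\infty$. Put $q_u=\nabla\log\{a_u(X_{u-1},X_u)f_u(X_u,Y_u)\}$, which is bounded. By Fisher's identity,
$$
d_t^l=\sum_{u\le t}\{E(q_u\mid Y_{t-l},\ldots,Y_t)-E(q_u\mid Y_{t-l},\ldots,Y_{t-1})\}.
$$

Given any set of observations, the latent chain is Markov in each direction of time. Its forward and backward kernels are at least $b^{-2}$ times a probability measure that does not depend on the starting state. Adding $Y_w$ to the conditioning set leaves the kernels leading away from $X_w$ unchanged. It therefore changes the conditional mean of $q_u$ by at most $C\rho^{|u-w|}$. Applying this with $w=t$ and with $w=t-l-1$ gives
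$$
|d_t^{l+1}-d_t^l|\le C\sum_{u\le t}\min(\rho^{t-u},\rho^{|u-t+l+1|})\le C\rho^{l/2}.
$$
These differences have mean zero, and are local with $B=C(l+1)$. Applying Lemma 1(i) and summing over $l\ge L$ shows that $\dot\ell_n-\sum_td_t^L$ has $L^2$ norm at most $Cn^{1/2}\rho^{L/3}$.

Binning replaces each $f_u(x,y)$ by its average over the bin of $y$. This changes $f_u$ by a factor $1+O(\varepsilon)$, and its logarithmic gradient by $O(\varepsilon)$. The conditional law of the latent window changes by $O\{(L+1)\varepsilon\}$ in total variation. Fisher's identity on the window then gives $|d_t^L-u_t|\le C(L+1)^2\varepsilon$. A final use of Lemma 1(i) establishes Condition 4 with
$$
\eta\le C\{\rho^{L/3}+(L+1)^C\varepsilon\}.
$$
For independent observations, take $L=0$; the first term is then absent.

*Budgets.* For parts (i) and (ii), take $L$ to be a large multiple of $\log(1/\delta)$. In part (ii), also take $\varepsilon$ of order $\delta^2$. Then $B^c\eta=o(\delta)$, and $K$ is at most $\delta^{-C}$ or $\exp\{C\log^2(1/\delta)\}$ respectively. For part (iii), $B$ is constant, and we take $\varepsilon$ to be a small multiple of $\delta$, so that $K\le C\delta^{-d/s}$. Theorem 1, with $\delta/2$ in place of $\delta$, gives all the upper bounds.

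*Optimality in part (iii).* Use (9) on $[0,1]^d$, with $\phi(y)=(2y_1-1)/8$. The cells are dyadic cubes of side $2^{-i}$, where $i$ is the largest integer with $\alpha2^{is}\le1$. Thus $k$ is of order $\alpha^{-d/s}$. On each cell, let $\psi$ be a rescaled copy of one fixed nonzero Lipschitz function that is bounded by one, integrates to zero and vanishes on the boundary of the unit cube.

The Hölder constants of $f_t$ and $\nabla_\theta f_t$ are at most a constant multiple of $1+\alpha2^{is}\le2$. Also $\mathrm{pr}_\theta(Y_{t,1}>1/2)=1/2+\theta_j/32$, which gives identifiability. All these models therefore belong to the class when $b$ is large enough.

For this family, $B$ is fixed and $\eta$ can be made arbitrarily small. The left-hand side of Proposition 1 is thus zero, and Section 8.2 applies unchanged. It gives lower bounds of orders $kH(\delta)$ and $k\delta^{-2}H(\delta)$, which match the upper bounds. ∎
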